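\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mz}{\mathcal{Z}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gdim}{G-dim}
\DeclareMathOperator{\gr}{grade}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\Spec}{Spec}
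\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\V}{V}
\newcommand{\TTor}{\widehat{\Tor}}

\begin{document}

\title[Cohomological rigidity of tensor products]{A short proof of the cohomological rigidity theorem for tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asgharzadeh, Celikbas and Sadeghi gave conditions under which one vanishing local cohomology module of $M\otimes_RN$, with $N$ Tor-rigid, forces the lower ones and the higher Tor modules to vanish. We prove their theorem by a single induction based on long exact sequences and Nakayama's lemma. The argument also removes their depth hypothesis on the local ring. We then give a short, independent proof of their second main theorem, which compares local cohomology with Tate homology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

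\section{Introduction}

Over a regular local ring, two nonzero finitely generated modules whose tensor product is torsion-free are themselves torsion-free, and their higher Tor modules vanish. This is a theorem of Auslander \cite{Au} and Lichtenbaum \cite{Li}. The torsion submodule is a local cohomology module of degree zero, and Huneke and Wiegand \cite[2.4]{HW2} found a counterpart of the theorem in higher degrees.

Asgharzadeh, Celikbas and Sadeghi \cite{ACS} carried this further, allowing an arbitrary Tor-rigid module and supports in any specialization-closed set. Our first aim is a short proof of their main theorem \cite[3.8]{ACS}. The terminology is explained in Section 2.

\begin{thm}\label{A}
Let $R$ be a local ring, $\mz\subseteq\Spec R$ a specialization-closed subset, and $n\geq0$ an integer. Let $M$ and $N$ be finitely generated $R$-modules with $N$ Tor-rigid. Suppose that:
\begin{enumerate}[\rm(i)]
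\item $M_\fp$ is totally reflexive over $R_\fp$ whenever $\fp\notin\mz$.
\item $\TTor_i^{R_\fp}(M_\fp,N_\fp)=0$ whenever $\fp\notin\mz$ and $i\in\ZZ$.
\item $\gr_R(\mz,M)\geq n$ and $\gr_R(\mz,N)\geq n$.
\item $\hh^n_\mz(M\otimes_RN)=0$.
\end{enumerate}
Then $\hh^i_\mz(M\otimes_RN)=0$ for $i\leq n$, and $\Tor^R_j(M,N)=0$ for $j\geq1$.
\end{thm}

In \cite{ACS} it is also assumed that $n\leq\gr_R(\mz,R)$ or that $R$ is Cohen--Macaulay, and these cases are treated separately. The proof there passes from the local cohomology of $M\otimes_RN$ to that of a Hom module, then to Ext modules of the Auslander transpose, and then, by the Auslander--Bridger sequences, to Tor modules of cosyzygies. It rests on seven preparatory results \cite[2.16, 2.17, 2.19, 3.2, 3.5--3.7]{ACS}. Our proof, in Section 3, makes none of these passages. It consists of one lemma and an induction on $n$.

The induction replaces $M$ by the cokernel of a map to a free module. This \emph{pushforward} technique is classical; see \cite{EG,HW2,HJW}, and especially \cite[3.1]{CMS}, where it is combined with transposes and the depth formula to study Serre's conditions. The case $n=0$ is in essence Auslander's argument \cite[3.1]{Au}; compare \cite{HW1} and \cite[Section 4]{CP}. What we add is to choose the map so that it kills a prescribed local cohomology class. The induction then proves $\hh^n_\mz(M)=0$ as well. Applied to $M=R$, this extra conclusion supplies the information about the ring that the next step requires.

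The second main theorem of \cite{ACS} is \cite[7.1]{ACS}. It is also the main theorem of the recent revision \cite[3.1]{ACS2}, whose formulation we follow.

\begin{thm}\label{B}
Let $R$ be a commutative Noetherian ring, $\mz\subseteq\Spec R$ a specialization-closed subset, and $n\geq0$ an integer. Let $M$ and $N$ be finitely generated $R$-modules with $\Gdim_R(M)<\infty$. Suppose that:
\begin{enumerate}[\rm(i)]
\item $\depth M_\fp+\depth N_\fp\geq\depth R_\fp+n$ whenever $\fp\in\mz$.
\item The modules $\Tor_i^R(M,N)$, $i\geq1$, and $\TTor_j^R(M,N)$, $j\in\ZZ$, are supported in $\mz$.
\end{enumerate}
Then there are maps $\TTor^R_{-i}(M,N)\to\hh^i_\mz(M\otimes_RN)$ that are bijective for $0\leq i<n$ and injective for $i=n$.
\end{thm}

The proofs in \cite{ACS,ACS2} embed $M$ in a module of finite projective dimension, apply the depth formula twice, and then use the Hom and transpose lemmas mentioned above. In Section 4 we avoid all three steps: we tensor a complete resolution of $M$ with the $\mz$-torsion part of the minimal injective resolution of $N$, and count degrees. The two main proofs are independent, and neither uses a result of \cite{ACS} or \cite{ACS2}.

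Two hypotheses in \cite{ACS} need correction. The special case of Theorem \ref{A} announced as \cite[1.1]{ACS} is false as printed; see Example \ref{e1}. Also, an intersection of supports in \cite[7.1]{ACS} must be a union, as it is in \cite[3.1]{ACS2}; see Example \ref{e2}.

\section{Notation and preliminaries}

Rings are commutative and Noetherian, and $\md(R)$ is the category of finitely generated $R$-modules. We write $\otimes$ for $\otimes_R$ and $(-)^*$ for $\Hom_R(-,R)$. The zero module is free and has infinite depth. We fix a \emph{specialization-closed} subset $\mz$ of $\Spec R$, that is, a union of closed subsets.

\begin{chunk}\label{LC}\textbf{Local cohomology.}
For an $R$-module $L$, let $\Gamma_\mz(L)$ be the set of $x\in L$ with $\V(\ann x)\subseteq\mz$. The right derived functors of $\Gamma_\mz$ are denoted by $\hh^i_\mz$, and $\gr_R(\mz,L)=\inf\{i\mid\hh^i_\mz(L)\neq0\}$. We call $L$ \emph{$\mz$-torsion} if $\Gamma_\mz(L)=L$, or equivalently if $\Supp L\subseteq\mz$. Every $\hh^i_\mz(L)$ is $\mz$-torsion.

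The injective hull of a $\mz$-torsion module is $\mz$-torsion, so $\hh^i_\mz$ vanishes on such modules for $i\geq1$. Hence a surjection with $\mz$-torsion kernel induces an isomorphism on $\hh^i_\mz$ for each $i\geq1$.
\end{chunk}

\begin{chunk}\label{Tate}\textbf{Complete resolutions and Tate homology} (see \cite{AM,CJ}).
A complex $T$ of finitely generated projective modules is \emph{totally acyclic} if $T$ and $T^*$ are exact. A module $M\in\md(R)$ is \emph{totally reflexive} if it is reflexive and $\Ext^i_R(M,R)=0=\Ext^i_R(M^*,R)$ for $i\geq1$. Equivalently, $M\cong\coker(T_1\to T_0)$ for a totally acyclic complex $T$.

A \emph{complete resolution} of $M$ is a chain map $\tau\colon T\to P$, bijective in all large degrees, from a totally acyclic complex to a resolution of $M$ by finitely generated projective modules. One exists exactly when the Gorenstein dimension $\Gdim_R(M)$ is finite. The \emph{Tate homology} $\TTor^R_i(M,N)=\hh_i(T\otimes N)$ does not depend on the choice. In particular, any totally acyclic complex $T$ computes the Tate homology of $\coker(T_1\to T_0)$.
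\end{chunk}

\begin{chunk}\textbf{Tor-rigidity.}
A module $N$ is \emph{Tor-rigid} if, for each $L\in\md(R)$, the equality $\Tor^R_1(L,N)=0$ implies $\Tor^R_j(L,N)=0$ for all $j\geq1$. Modules that are Tor-rigid in the sense of \cite{ACS} have this property.
\end{chunk}

\section{Tor-rigidity and a proof of the main theorem}

In this section $R$ is local and $N\in\md(R)$ is fixed. We call $M\in\md(R)$ \emph{admissible} if it satisfies conditions (i) and (ii) of Theorem \ref{A}. For example, $R$ is admissible. The only preparation we need is the following variant of the pushforward.

\begin{lem}\label{push}
Let $M$ be admissible and let $\xi\in\hh^n_\mz(M)$. There is a map $f\colon M\to F$, with $F$ free of finite rank, such that:
\begin{enumerate}[\rm(i)]
\item $\hh^n_\mz(f)(\xi)=0$.
\item $\ker f$ and $\ker(f\otimes N)$ are $\mz$-torsion, and $\coker f$ is admissible.
\end{enumerate}
\end{lem}

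\begin{proof}
Put $\fa=\ann\xi$, so that $\V(\fa)\subseteq\mz$. Choose generators $f_1,\dots,f_r$ of $\fa M^*$, and let $f=(f_1,\dots,f_r)\colon M\to F=R^r$. Part (i) holds because $\hh^n_\mz(ag)(\xi)=\hh^n_\mz(g)(a\xi)=0$ for all $a\in\fa$ and $g\in M^*$.

For part (ii), localize at a prime $\fp\notin\mz$ and omit $\fp$ from the notation. Now $\fa=R$, so $f^*\colon F^*\to M^*$ is onto and extends to a free resolution $\cdots\to Q_2\to Q_1\to F^*$ of $M^*$. Since $M$ is totally reflexive, splicing the dual of this resolution with a free resolution $P$ of $M$ gives a totally acyclic complex
\[
T\colon\quad\cdots\to P_1\to P_0\to F\to Q_1^*\to Q_2^*\to\cdots,
\]
where $P_0\to F$ is the surjection $P_0\to M$ followed by $f$. The complex $T\otimes N$ is exact, as it computes the Tate homology of $M$ and $N$. Thus $\ker f=\hh_0(T)=0$ and $\ker(f\otimes N)=\hh_0(T\otimes N)=0$. A shift of $T$ shows that $\coker f=\coker(P_0\to F)$ is totally reflexive and that its Tate homology with $N$ vanishes.
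\end{proof}

Theorem \ref{A} is trivial if $N=0$. Otherwise it is part (b) of the next result.

\begin{thm}\label{main}
Let $N$ be nonzero and Tor-rigid, and let $M$ be admissible. Suppose that $\hh^n_\mz(M\otimes N)=0$ for an integer $n$ with $0\leq n\leq\gr_R(\mz,N)$. Then:
\begin{enumerate}[\rm(a)]
\item $\hh^n_\mz(M)=0$.
\item If $\gr_R(\mz,M)\geq n$, then $\hh^i_\mz(M\otimes N)=0$ for $i\leq n$ and $\Tor^R_j(M,N)=0$ for $j\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $n$, for all admissible modules at once. Take any $\xi\in\hh^n_\mz(M)$, choose $f\colon M\to F$ by Lemma \ref{push}, and put $K=\ker f$, $B=\im f$ and $C=\coker f$.

\emph{The case $n=0$.} We have $\ker(f\otimes N)\subseteq\Gamma_\mz(M\otimes N)=0$. So in the factorization
\[
M\otimes N\twoheadrightarrow B\otimes N\to F\otimes N
\]
of $f\otimes N$, both maps are injective. Injectivity of the second says that $\Tor_1^R(C,N)=0$. By rigidity, $\Tor_j^R(B,N)\cong\Tor^R_{j+1}(C,N)=0$ for $j\geq1$. The kernel of the first map is therefore $K\otimes N$. Hence $K\otimes N=0$, and $K=0$ by Nakayama's lemma. As $\xi\in K$, this proves (a), and as $M\cong B$, it proves (b).

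\emph{The case $n\geq1$.} By \ref{LC} and Lemma \ref{push}(ii), we may identify $\hh^n_\mz(M)$ with $\hh^n_\mz(\im f)$, and $\hh^n_\mz(M\otimes N)$ with $\hh^n_\mz(\im(f\otimes N))$. So there are exact sequences
\begin{gather}
0=\hh^{n-1}_\mz(F\otimes N)\to\hh^{n-1}_\mz(C\otimes N)\to\hh^n_\mz(M\otimes N)=0,\label{s1}\\
\hh^{n-1}_\mz(C)\to\hh^n_\mz(M)\xrightarrow{\ \hh^n_\mz(f)\ }\hh^n_\mz(F).\label{s2}
\end{gather}
By \eqref{s1}, the induction hypothesis applies to the admissible module $C$ in degree $n-1$. Its part (a) gives $\hh^{n-1}_\mz(C)=0$. Then \eqref{s2} and Lemma \ref{push}(i) give $\xi=0$, which proves (a).

Now suppose that $\gr_R(\mz,M)\geq n$. Then $K\subseteq\Gamma_\mz(M)=0$, so $0\to M\to F\to C\to0$ is exact. Since $\hh^i_\mz(R\otimes N)=0$ for $i<n$, part (a) for the module $R$ in these degrees gives $\gr_R(\mz,F)\geq n$. It follows that $\gr_R(\mz,C)\geq n-1$. By part (b) for $C$,
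\[
\hh^i_\mz(C\otimes N)=0\ \text{ for } i\leq n-1,\qquad\Tor^R_j(C,N)=0\ \text{ for } j\geq1.
\]
Therefore $\Tor_j^R(M,N)=0$ for $j\geq1$, and $0\to M\otimes N\to F\otimes N\to C\otimes N\to0$ is exact. The long exact sequence of the latter gives $\hh^i_\mz(M\otimes N)=0$ for $i<n$. This proves (b).
\end{proof}

\begin{rmk}
Part (a) appears in \cite[3.7(a)]{ACS} under the extra assumption $\gr_R(\mz,R)\geq n+1$. For $M=R$ it yields $\gr_R(\mz,N)\leq\gr_R(\mz,R)$, an inequality that goes back to Auslander \cite[4.3]{Au}. Finite generation of $N$ was used only to pass from $K\otimes N=0$ to $K=0$. So the proof also covers the extension \cite[6.11]{ACS}, which is used there for the Frobenius endomorphism.
\end{rmk}

Let $\NF(M)$ be the set of primes at which $M$ is not free. Over a regular local ring, every finitely generated module is Tor-rigid \cite{Au,Li}, and admissibility means $\NF(M)\subseteq\mz$. The statement \cite[1.1]{ACS}, presented as a special case of \cite[3.8]{ACS}, asks only that $\NF(M)\cap\NF(N)\subseteq\mz$. This weaker condition is not enough.

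\begin{eg}\label{e1}
Take $R=k[\![x,y,z]\!]$ with $k$ a field, $M=R/(x,y)$, $N=R/(y,z)$, $\mz=\{\fm\}$ and $n=1$, where $\fm$ is the maximal ideal. Both modules have depth one, and $\NF(M)\cap\NF(N)=\{\fm\}$. As $M\otimes N\cong k$, we have $\hh^1_\mz(M\otimes N)=0$ but $\hh^0_\mz(M\otimes N)\neq0$.
\end{eg}

\section{Comparing local cohomology with Tate homology}

In this section we prove Theorem \ref{B}; the ring $R$ need not be local. The tools are familiar. Comparing the two complexes in a complete resolution is the idea behind the exact sequence of Avramov and Martsinkovsky \cite{AM}, and injective resolutions of the second argument are used in stable homology \cite{CCLP}. We first recall four standard facts.

\begin{chunk}\label{facts}\textbf{Standard vanishing results.}
\begin{enumerate}[\rm(i)]
\item For any module $L$, one has $\hh^t_\mz(L)_\fp=0$ if $t>\dim R_\fp$. This is Grothendieck's vanishing theorem \cite[6.1.2]{BS}, since $\hh^t_\mz$ is the direct limit of the functors $\hh^t_\fa$ with $\V(\fa)\subseteq\mz$, and these commute with localization.
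\item If $I$ is the minimal injective resolution of $N\in\md(R)$, then $\Gamma_\mz(I^j)$ is a direct sum of injective hulls $E(R/\fp)$ with $\fp\in\mz$ and $\depth N_\fp\leq j$; see \cite[3.2.8 and 3.2.9]{BH}.
\item If $\Gdim_R(M)<\infty$, then $\Ext^q_R(M,R)_\fp=0$ for $q>\depth R_\fp-\depth M_\fp$, by the Auslander--Bridger formula \cite[4.13]{AB}.
\item Tensor products of complexes are graded by $(X\otimes Y)^i=\bigoplus_{j-q=i}X_q\otimes Y^j$. Suppose that $X_q=0$ for $q\gg0$ and $Y^j=0$ for $j\ll0$, so that the double complex lies in a translate of the first quadrant. Then $\hh^i(X\otimes Y)=0$ if $\hh_{j-i}(X\otimes Y^j)=0$ for all $j$, and also if $\hh^{i+q}(X_q\otimes Y)=0$ for all $q$.
\end{enumerate}
\end{chunk}

The next lemma is a well-known property of local cohomology of complexes. We include a proof because our complexes are unbounded.

\begin{lem}\label{inj}
Let $U$ be a complex of injective modules with $\hh^j(U)$ $\mz$-torsion for all $j<0$.
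\begin{enumerate}[\rm(i)]
\item $\hh^0(\Gamma_\mz U)\cong\Gamma_\mz(\hh^0(U))$.
\item If $\hh^j(U)=0$ for all $j>0$, then $\hh^i(\Gamma_\mz U)\cong\hh^i_\mz(\hh^0(U))$ for all $i\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The cycles $K^j$ and boundaries $B^j$ of $U$ fit in exact sequences
\[
0\to K^{j-1}\to U^{j-1}\to B^j\to0,\qquad 0\to B^j\to K^j\to\hh^j(U)\to0.
\]
For $t\geq1$ and $j\leq0$ these give $\hh^t_\mz(B^j)\cong\hh^{t+1}_\mz(K^{j-1})\cong\hh^{t+1}_\mz(B^{j-1})$. Iterating and using \ref{facts}(i) at each prime, we get $\hh^t_\mz(B^j)=0$. Hence also $\hh^1_\mz(K^{-1})=0$. So $\Gamma_\mz$ keeps both sequences exact for $j=0$, which proves (i). In (ii), the complex $U^0\to U^1\to\cdots$ is an injective resolution of $K^0$. Thus $\hh^i(\Gamma_\mz U)\cong\hh^i_\mz(K^0)\cong\hh^i_\mz(\hh^0(U))$ for $i\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\tau\colon T\to P$ be a complete resolution of $M$, let $I$ be the minimal injective resolution of $N$, and put $J=\Gamma_\mz I$. The required maps will be those induced by
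\[
\tau\otimes J\colon T\otimes J\to P\otimes J.
\]

\emph{The source and the target.} Let $X$ be $T$ or $P$. The map $X\otimes N\to X\otimes I$ is a quasi-isomorphism: apply \ref{facts}(iv) to each subcomplex $X_{\leq s}$ and the exact complex $0\to N\to I^0\to I^1\to\cdots$, and take the union over $s$. The complex $X\otimes I$ consists of injective modules, and $\Gamma_\mz(X\otimes I)=X\otimes J$. By hypothesis (ii), Lemma \ref{inj}(i) applies to every shift of $T\otimes I$, and Lemma \ref{inj}(ii) applies to $P\otimes I$. Hence
\[
\hh^i(T\otimes J)\cong\TTor^R_{-i}(M,N)\quad\text{and}\quad\hh^i(P\otimes J)\cong\hh^i_\mz(M\otimes N)\quad\text{for } i\geq0.
\]
By the long exact sequence of a cone, it remains to show that $\hh^i(\Cone(\tau)\otimes J)=0$ for $i<n$.

\emph{The cone.} Choose $s$ such that $\tau$ is bijective in degrees above $s$. The subcomplex $D=\Cone(\tau_{\leq s})$ is homotopy equivalent to $\Cone(\tau)$, because the inclusion splits in each degree and the quotient is the cone of an isomorphism. Also $D_q=0$ for $q>s+1$. So, by \ref{facts}(iv) and \ref{facts}(ii), it suffices to prove that
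\[
\hh_{j-i}(D\otimes E)=0\quad\text{when } E=E(R/\fp),\ \ \fp\in\mz,\ \ j\geq\depth N_\fp\ \text{ and }\ i<n.
\]
Put $q=j-i$. As $E$ is injective, $T\otimes E\cong\Hom_R(T^*,E)$ is exact, and therefore
\[
\hh_q(D\otimes E)\cong\hh_q(P\otimes E)\cong\hh_q(\Hom_R(P^*,E))\cong\Hom_R(\Ext^q_R(M,R),E).
\]
Hypothesis (i) gives $q>\depth N_\fp-n\geq\depth R_\fp-\depth M_\fp$, so $\Ext^q_R(M,R)_\fp=0$ by \ref{facts}(iii). Since $E$ is an $R_\fp$-module, the last Hom module is zero.
\end{proof}

If $\NF(M)\cap\NF(N)\subseteq\mz$, then hypothesis (ii) of Theorem \ref{B} holds, so the theorem contains \cite[1.3]{ACS}. As printed, \cite[7.1]{ACS} requires only that each intersection $\Supp\Tor_i^R(M,N)\cap\Supp\TTor_j^R(M,N)$ lie in $\mz$, although its proof uses hypothesis (ii). The following example shows that the correction in \cite{ACS2} is necessary.

\begin{eg}\label{e2}
Take $R=k[\![x,y,u,v]\!]$, $M=R/(x^2,y^2)$, $N=R/(xu+yv)$, $\mz=\{\fm\}$ and $n=1$. All Tate homology vanishes because $R$ is regular, so the intersections above are empty. Moreover, $\depth M+\depth N=5=\depth R+n$. However, $xy$ is a nonzero socle element of $M\otimes N$, so $\hh^0_\mz(M\otimes N)\neq0=\TTor^R_0(M,N)$.
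\end{eg}

\end{document}
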